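# The EMTP₂ estimator is entrywise consistent in high dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Röttger, Engelke and Zwiernik proved that their tuning-free estimator of an EMTP₂ Hüsler–Reiss distribution is consistent in the maximum norm when the dimension $d$ is fixed. We prove a non-asymptotic bound in the same norm, governed by the mixing time of the true graph rather than by $d$. For bounded mixing time, the estimator is consistent as soon as the effective sample size $m$ satisfies $\log d=o(m)$, with no sparsity or incoherence condition. Under a degree condition that allows dense graphs, it attains the minimax rate $\sqrt{\log d/m}$. Thresholding recovers the graph. Without a restriction on mixing, the original theorem is false in growing dimension. We also sharpen the best known bound in Stein loss.

## 1. Introduction

A *Laplacian* is the Laplacian matrix of a connected graph on $\{1,\dots,d\}$, $d\ge2$, with positive edge weights. For a Laplacian $\Theta$ with edge set $E$, write
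$$
w_{ij}=-\Theta_{ij}\ (i\ne j),\qquad \theta_i=\Theta_{ii},\qquad \Gamma_{ij}=(\mathbf e_i-\mathbf e_j)^\top\Theta^+(\mathbf e_i-\mathbf e_j).
$$
The variogram $\Gamma$ is the matrix of effective resistances. The norm $\|\cdot\|_\infty$ is the largest absolute entry, and sums over $e=ij$ run over unordered pairs.

A Hüsler–Reiss distribution is EMTP₂ exactly when its precision matrix is a Laplacian [1, Theorem 3.4]. Let $\overline\Gamma$ be a symmetric input matrix with zero diagonal and positive off-diagonal entries. The EMTP₂ estimator of [1] is
$$
\widehat\Theta=\operatorname*{arg\,max}_{K\text{ Laplacian}}\ \log\operatorname{Det}K+\tfrac12\operatorname{tr}(\overline\Gamma K).
$$
Denote its variogram by $\widehat\Gamma$ and its edge set by $\widehat E$. By [1, Theorems 5.3 and 5.5], the estimator exists and is the unique Laplacian satisfying
$$
\widehat\Gamma\le\overline\Gamma\ \text{ entrywise},\qquad \widehat\Gamma_e=\overline\Gamma_e\ \text{ for }e\in\widehat E. \tag{1}
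$$
The same program defines the Laplacian-constrained Gaussian maximum likelihood estimator.

### Previous results

Röttger, Engelke and Zwiernik [1, Theorems 5.7 and 5.9] treat fixed $d$. They show that if $\overline\Gamma$ is consistent, then $\|\widehat\Gamma-\Gamma\|_\infty\to0$ in probability and $\mathbb P(E\subseteq\widehat E)\to1$. No rate is given.

The best result I know for this estimator with $d\gg m$ is due to Pavez [2], following Soloff, Guntuboyina and Jordan [3] for M-matrices. It concerns the symmetrized Stein loss
$$
L^{\rm ss}(\widehat\Theta,\Theta)=\frac{\operatorname{tr}(\widehat\Theta\Theta^+)+\operatorname{tr}(\Theta\widehat\Theta^+)}{2(d-1)}-1 .
$$
For $m$ sub-Gaussian samples, Pavez proves $L^{\rm ss}=O(\sqrt{\log d/m})$. He obtains $O(\log d/m)$ when the graph is a *known tree*, and asks whether knowledge of the topology improves the rate more generally. This loss is an average over $d-1$ eigenvalues. Deducing entrywise consistency directly from his general bound requires $d^2\log d=o(m)$.

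Other high-dimensional guarantees concern different procedures:

- Ying, Cardoso and Palomar [4] attain minimax Frobenius rates for sparse Laplacians with an adaptive penalty.
- Engelke, Lalancette and Volgushev [5] and Wan and Zhou [6] recover Hüsler–Reiss graphs with lasso methods under incoherence conditions. The paper [6] also gives entrywise bounds.
- Testing and greedy algorithms recover the graph of a totally positive Gaussian model [7, 8].
- The recent paper [9] sparsifies $\widehat\Theta$, with guarantees relative to $\widehat\Theta$.

To my knowledge, Theorem 1 below is the first entrywise guarantee for the EMTP₂ estimator with $d\gg m$. Together with Corollary 3, it contains both fixed-dimensional theorems of [1]. Theorem 2 recovers Pavez's general rate and gives the fast rate on a large class of *unknown* graphs.

## 2. Results

Fix a Laplacian $\Theta$, and assume that
$$
|\overline\Gamma_{ij}-\Gamma_{ij}|\le\eta\,\Gamma_{ij}\quad\text{for all }i,j,\qquad 0<\eta\le\tfrac13 . \tag{2}
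$$
Put
$$
\gamma=\|\Gamma\|_\infty,\qquad \Lambda=\gamma\max_i\theta_i,\qquad \Delta=\operatorname{diag}(\theta_i),\qquad v=\sum_i\theta_i .
$$
The random walk $P=I-\Delta^{-1}\Theta$ is reversible with stationary law $\pi_i=\theta_i/v$. Writing $\operatorname{osc}f=\max f-\min f$, define its *mixing parameter*
$$
\tau=\sup\{\operatorname{osc}f:\ \|(I-P)f\|_\infty\le1\}.
$$
Let $H(i,o)$ be the expected time for the walk to reach $o$ from $i$, and set $h=\min_o\max_iH(i,o)$.

The *effective degree* of a vertex counts its edges, discounting those that are weak compared with $\eta$:
$$
k_i=\sum_{j\ne i}\min\{\theta_j\Gamma_{ij},\,P_{ij}/\eta\}.
$$
Finally, set
$$
\bar k=\sum_i\pi_ik_i,\qquad k_{\max}=\max_ik_i,\qquad \omega=\min\Big\{\sqrt{\bar k/\tau},\ k_{\max}/\bar k\Big\}.
$$

**Theorem 1 (entrywise error).** Under (2),
$$
\frac{\|\widehat\Gamma-\Gamma\|_\infty}{\gamma}\le\min\Big\{200\,(\tau\eta)^{2/3},\ \ 100\,(1+\omega)\,\tau\eta,\ \ 6\,h\eta\Big\}.
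$$

**Theorem 2 (Stein loss).** Under (2),
$$
L^{\rm ss}(\widehat\Theta,\Theta)\le\frac{21\,\Psi}{d-1},\qquad \Psi=\sum_{ij\in E}\min\{\eta\,w_{ij}\Gamma_{ij},\ \eta^2\theta_i\theta_j\Gamma_{ij}^2\}.
$$
In particular, $L^{\rm ss}\le21\eta$ always. If the maximum degree is $q$ and the nonzero weights lie in $[w_{\min},w_{\max}]$, then $L^{\rm ss}\le21q^3(w_{\max}/w_{\min})^2\eta^2$.

For graph recovery, let $\rho_{ij}=w_{ij}/\sqrt{\theta_i\theta_j}$ and $\rho_{\min}=\min_{e\in E}\rho_e$. Define $\widehat\rho$ in the same way from $\widehat\Theta$. Thresholding a sign-constrained estimator was proposed for M-matrices by Slawski and Hein [10].

**Corollary 3 (precision matrix and graph).** Let $b$ be the right-hand side in Theorem 1, and put $\xi=4\Lambda b$.

1. If $\xi\le1$, then $|\widehat\Theta_{ij}-\Theta_{ij}|\le\xi\sqrt{\theta_i\theta_j}$ for all $i,j$.
2. If $\xi<\rho_{\min}$, then $E\subseteq\widehat E$.
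3. If $\xi\le\rho_{\min}/4$, then $E=\{e:\widehat\rho_e>t\}$ for every $t\in[\frac43\xi,\frac35\rho_{\min})$.

We apply these results to two sampling models.

- **Hüsler–Reiss.** We observe $n$ independent Hüsler–Reiss Pareto vectors on the exponential scale. Let $m_r$ count the observations whose $r$th coordinate is positive. Let $\overline\Gamma^{(r)}_{ij}$ be the empirical variance of $Y_i-Y_j$ over these observations, with divisor $m_r$. As in [1], put $\overline\Gamma=d^{-1}\sum_r\overline\Gamma^{(r)}$. The effective sample size is $m=\min_rm_r$.
- **Gaussian.** We observe $m=n$ independent copies of $X\sim N(0,\Theta^+)$, and $\overline\Gamma_{ij}$ is the sample mean of $(X_i-X_j)^2$.

**Corollary 4 (rates).** Let $\ell\ge\log d$. In either model, outside an event of probability at most $e^{-\ell}$, condition (2) holds with $\eta=5\sqrt{\ell/m}$ whenever $m\ge225\ell$. In that case
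$$
\frac{\|\widehat\Gamma-\Gamma\|_\infty}{\gamma}\le\min\Big\{600\Big(\frac{\tau^2\ell}{m}\Big)^{1/3},\ \ 500\,(1+\omega)\,\tau\sqrt{\frac\ell m},\ \ 30\,h\sqrt{\frac\ell m}\Big\}.
$$

Theorems 1 and 2 are deterministic. For data that are only in the domain of attraction, the concentration bounds of [5] can therefore be inserted by taking $\eta\ge\|\overline\Gamma-\Gamma\|_\infty/\min_{i\ne j}\Gamma_{ij}$.

The next lemma relates our parameters to familiar ones. Let $t_{\rm mix}$ be the total-variation $\frac14$-mixing time of $(I+P)/2$. Let $\kappa_p=\|\Theta\|_{p\to p}\|\Theta^+\|_{p\to p}$ be the condition number in the $\ell_p$ operator norm.

**Lemma 5.**

1. $1\le\tau\le\min\{2t_{\rm mix},\kappa_\infty\}$, and every nonzero eigenvalue of $I-P$ is at least $1/\tau$.
2. $\Lambda\le2\kappa_2\le2\kappa_\infty$ and $\tau=O(\kappa_2\log(\kappa_2d))$.
3. $\omega\le\min\{\Lambda\sqrt{2|E|/d},\ \Lambda^2w_{\max}/w_{\min}\}$. If the weighted graph is vertex-transitive, then $\omega\le1$.
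4. Every one-factor model $\Gamma_{ij}=a_i+a_j$, $a_i>0$, has $\tau\le2$.

Measuring entrywise errors relative to $\gamma$, we obtain the following consequences.

- The estimator is consistent whenever $\tau^2\log d=o(m)$. For bounded $\kappa_\infty$, and for all one-factor models, $\log d=o(m)$ suffices. For bounded spectral condition number $\kappa_2$, $\log^3d=o(m)$ suffices. No sparsity is needed.
- For bounded $\kappa_\infty$, the rate is $\sqrt{\log d/m}$ in each of three cases: bounded average degree, comparable edge weights, or a vertex-transitive weighted graph. In these cases, thresholding recovers $E$ once $m$ exceeds a constant times $\rho_{\min}^{-2}\log d$.
- The Stein loss is $O(\log d/m)$ on every graph of bounded degree with comparable weights, however slowly it mixes. This includes paths and lattices.

**Theorem 6 (sharpness).**

1. *The rate $\sqrt{\log d/m}$ is minimax.* Let $d\ge32$ and $n\ge\log d$. In either sampling model, for every estimator $\widetilde\Gamma$ there is a Laplacian with $\tau\le9$ and $\omega\le3$ (for every $\eta$) such that
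$$\mathbb P\Big(\|\widetilde\Gamma-\Gamma\|_\infty\ge\tfrac{\gamma}{8}\sqrt{\log d/m}\Big)\ge\tfrac13 .$$
2. *The linear dependence on $\tau$ is attained.* There are Laplacians with arbitrarily large $\tau$, and inputs satisfying (2), such that $\omega\le18$ and $\|\widehat\Gamma-\Gamma\|_\infty\ge\gamma\tau\eta/96$.
3. *A consistent input does not suffice in growing dimension.* For arbitrarily large $d$, there are a Laplacian with $1\le\Gamma_{ij}\le3$ for $i\ne j$, and a strictly conditionally negative definite input, such that
$$\|\overline\Gamma-\Gamma\|_\infty\le d^{-1/2}\qquad\text{but}\qquad\|\widehat\Gamma-\Gamma\|_\infty\ge\tfrac1{10}.$$

The proof of Theorem 1 has two parts. A maximum principle reduces the largest error to an average error (Section 4). An energy estimate then controls that average (Sections 5 and 6).

## 3. Preliminaries

For $x\perp\mathbf 1$ we have $x^\top\Theta^+x=\max_f(2x^\top f-f^\top\Theta f)$. Moreover,
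$$w_{ij}(f_i-f_j)^2\le f^\top\Theta f\le2\sum_l\theta_lf_l^2 .$$
These two bounds, and the choice $f=\mathbf e_i/\theta_i$, give
$$
w_{ij}\Gamma_{ij}\le1,\qquad x^\top\Theta^+x\ge\tfrac12\sum_i\frac{x_i^2}{\theta_i},\qquad \theta_i\Gamma_{ij}\ge1\quad(i\ne j). \tag{3}
$$
We also use Foster's identity
$$
\sum_ew_e\Gamma_e=\operatorname{tr}(\Theta\Theta^+)=d-1. \tag{4}
$$
The matrix $\Gamma+2\Theta^+$ has the form $a\mathbf 1^\top+\mathbf 1a^\top$. Hence, for any other Laplacian $\Theta'$ with variogram $\Gamma'$,
$$
\Theta(\Gamma-\Gamma')\Theta'=2(\Theta-\Theta'). \tag{5}
$$

We rescale the estimator so that its error has one sign. Let $K=(1+\eta)\widehat\Theta$, with weights $u_e$ and variogram $\Gamma^K=\widehat\Gamma/(1+\eta)$. Put
$$D=\Gamma-\Gamma^K,\qquad \mu=\|D\|_\infty .$$
By (1) and (2), $\Gamma^K\le\Gamma$, and $\Gamma_e\le\frac{1+\eta}{1-\eta}\Gamma^K_e$ whenever $u_e>0$. Therefore
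$$
0\le D\le\Gamma,\qquad D_e\le3\eta\,\Gamma^K_e\le3\eta\,\Gamma_e\quad\text{if }u_e>0. \tag{6}
$$
Since $\Gamma-\widehat\Gamma=D-\eta\Gamma^K$,
$$
\|\widehat\Gamma-\Gamma\|_\infty\le\max\{\mu,\eta\gamma\}\le\gamma. \tag{7}
$$

**Proof of Lemma 5.**

*Part 1.* Taking $f=\mathbf e_i$ gives $\tau\ge1$. Now suppose $\|(I-P)f\|_\infty\le1$, and put $Q=((I+P)/2)^{t_{\rm mix}}$. Then $\|f-Qf\|_\infty\le t_{\rm mix}/2$ and $\operatorname{osc}(Qf)\le\frac12\operatorname{osc}f$. Hence $\operatorname{osc}f\le2t_{\rm mix}$.

Up to an additive constant, $f=\Theta^+\Delta(I-P)f$. Since $\|\Theta\|_{\infty\to\infty}=2\max_i\theta_i$, this gives $\operatorname{osc}f\le\kappa_\infty$.

An eigenvector $\phi$ of $I-P$ with eigenvalue $\lambda>0$ has $\pi^\top\phi=0$. Thus $\|\phi\|_\infty\le\operatorname{osc}\phi\le\tau\lambda\|\phi\|_\infty$.

*Part 2.* We have $\gamma\le2\|\Theta^+\|_{2\to2}$ and $\theta_i\le\|\Theta\|_{2\to2}$. Symmetry gives $\kappa_2\le\kappa_\infty$. The spectral gap of $P$ is
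$$\min_{f\text{ nonconstant}}\frac{f^\top\Theta f}{\min_t\sum_i\theta_i(f_i-t)^2}\ge\frac1{\kappa_2}.$$
By (3), $\theta_i\ge1/\gamma$, so $1/(\Lambda d)\le\pi_i\le\Lambda/d$. The standard spectral bound [11, Chapter 12] gives $t_{\rm mix}\le\lceil2\kappa_2\log(4\Lambda d)\rceil$.

*Part 3.* Since $k_i\le\Lambda\deg(i)$ and $\pi_i\le\Lambda/d$, we have $\bar k\le2\Lambda^2|E|/d$. Next,
$$k_i=\sum_{j:\,ij\in E}P_{ij}\min\{\theta_i\theta_j\Gamma_{ij}/w_{ij},\ 1/\eta\},\qquad 1/\gamma\le\theta_i\theta_j\Gamma_{ij}\le\Lambda^2/\gamma .$$
So any two effective degrees have ratio at most $\Lambda^2w_{\max}/w_{\min}$. In the vertex-transitive case they are all equal.

*Part 4.* Here $w_{ij}=(a_ia_j\sum_la_l^{-1})^{-1}$; see [1, Section 4.1]. Let $p$ be the probability vector proportional to $(1/a_i)$. Then $f_i-p^\top f=(1-p_i)((I-P)f)_i$, which gives $\tau\le2$. ∎

## 4. A maximum principle

The next lemma is the key step. It uses the maximum principle on the estimated graph, about which we know only that it is connected. Its conclusion involves only the walk on the true graph. It is similar in spirit to the one-sided Laplacian bounds for the biharmonic obstacle problem [12].

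**Lemma 7.** Every entry of $(I-P)D$ is at most $3\eta\gamma$.

*Proof.* Fix $s$, and put
$$f(t)=(\Theta D)_{st},\qquad A=\{s\}\cup\{t:u_{st}>0\}.$$
For $t\notin A$, identity (5) gives
$$
\sum_{j\neq t}u_{tj}\big(f(t)-f(j)\big)=(\Theta DK)_{st}=2(u_{st}-w_{st})=-2w_{st}\le0 .
$$
So if $f$ attains its maximum at $t\notin A$, it also attains it at every neighbour of $t$ in the graph of $K$. That graph is connected, so $f$ attains its maximum on $A$. For $t\in A$, (6) and $D_{ss}=0$ give
$$
f(t)=\theta_sD_{st}-\sum_{j\ne s}w_{sj}D_{jt}\le\theta_sD_{st}\le3\eta\gamma\,\theta_s .
$$
Divide by $\theta_s$. ∎

**Lemma 8.** If $(I-P)f\le\varepsilon$ entrywise, where $\varepsilon\ge0$, then $\max f\le\pi^\top f+8\tau\varepsilon$.

*Proof.* Let $N=\lceil2\tau\rceil$ and $Q=N^{-1}\sum_{r=0}^{N-1}P^r$. Since $(I-P)Q=(I-P^N)/N$, every vector $g$ satisfies
$$\operatorname{osc}(Qg)\le(\tau/N)\operatorname{osc}g\le\tfrac12\operatorname{osc}g .$$
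Taking indicator vectors shows that $\sum_l\min\{Q_{il},Q_{jl}\}\ge\frac12$ for all $i,j$.

We now use the standard passage from total variation to separation [13, Chapter 4]. By reversibility and Cauchy–Schwarz,
$$
\frac{(Q^2)_{ij}}{\pi_j}=\sum_l\frac{Q_{il}Q_{jl}}{\pi_l}\ge\Big(\sum_l\min\{Q_{il},Q_{jl}\}\Big)^2\ge\frac14 .
$$
The hypothesis gives $f-P^rf\le r\varepsilon$. The matrix $Q^2$ is an average of powers of $P$ with mean exponent $N-1\le2\tau$. At a maximizer $i$ of $f$, therefore,
$$
\tfrac14(\max f-\pi^\top f)\le\sum_j(Q^2)_{ij}(f_i-f_j)\le2\tau\varepsilon .\qquad∎
$$

From now on, put $g=D\pi$ and $\bar g=\pi^\top D\pi$. By Lemma 7, Lemma 8 applies with $\varepsilon=3\eta\gamma$ to each column of $D$, and also to their average $g$. Thus $D_{st}\le g_t+24\tau\eta\gamma$ and $g_t\le\bar g+24\tau\eta\gamma$. We conclude that
$$
\mu\le\bar g+48\,\tau\eta\gamma. \tag{8}
$$

Lemma 7 also says that $D_{X_r,t}+3\eta\gamma r$ is a submartingale along the walk $(X_r)$. It has bounded increments, so stopping at a vertex $o$ gives $D_{st}\le D_{ot}+3\eta\gamma H(s,o)$. The same inequality gives $D_{ot}=D_{to}\le3\eta\gamma H(t,o)$. Hence
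$$
\mu\le6\,h\eta\gamma. \tag{9}
$$

## 5. The energy estimate

As in [2, 3], we start by expressing the Stein loss as a sum over pairs. Define
$$
S=2(d-1)L^{\rm ss}(K,\Theta)=\operatorname{tr}\big((K-\Theta)(\Theta^+-K^+)\big)=\sum_e(u_e-w_e)D_e,\qquad T=\sum_eu_eD_e .
$$
By (6), and by (4) applied to $K$, we have $0\le S\le T\le3\eta(d-1)$. For $e=ij$, put
$$
z_e=(w_e-u_e)_+,\qquad c_e=\min\{w_e,\ \eta\,\theta_i\theta_j\Gamma_e\}.
$$
Then $\Psi=\eta\sum_ec_e\Gamma_e$. By (3), $\theta_i\theta_j\Gamma_e\ge\theta_j\ge w_e$, so $c_e\ge\eta w_e$. Hence (4) gives
$$
\eta^2(d-1)\le\Psi. \tag{10}
$$

**Lemma 9.** $S+2\sum_ez_eD_e\le41\,\Psi$.

*Proof.* **Step 1: added weight is controlled by removed weight.** Foster's identity for $\Theta$ and for $K$ gives $\sum_e(u_e-w_e)\Gamma_e=T$. Using (6) and (10),
$$
\begin{aligned}
S+\sum_ez_eD_e&=\sum_e(u_e-w_e)_+D_e\le3\eta\sum_e(u_e-w_e)_+\Gamma_e\\
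&=3\eta T+3\eta\sum_ez_e\Gamma_e\le9\Psi+3\eta\sum_ez_e\Gamma_e .
\end{aligned}\tag{11}
$$

**Step 2: removed weight is controlled by $S$.** Let $J=K-\Theta$. Then $S=\operatorname{tr}(\Theta^+JK^+J)$, and the columns of $J$ are orthogonal to $\mathbf 1$. Applying the middle inequality of (3), first to $K$ and then to $\Theta$, gives
$$
4S\ge\sum_{i,j}\frac{J_{ij}^2}{\theta_iK_{jj}} .
$$
Put $x_j=K_{jj}/\theta_j$ and $q_j=\sum_{i\ne j}z_{ij}^2/(\theta_i\theta_j)$. Since $z_{ij}\le w_{ij}\le\theta_i$, we have $q_j\le1$. Column $j$ contributes at least
$$
\frac{(x_j-1)^2+q_j}{x_j}\ge2\sqrt{1+q_j}-2\ge\tfrac45q_j .
$$
Summing over $j$ yields
$$
\sum_{e=ij}\frac{z_e^2}{\theta_i\theta_j}\le\tfrac52S. \tag{12}
$$

**Step 3.** For each $e=ij$ we have both
$$
3\eta z_e\Gamma_e\le3\eta w_e\Gamma_e\qquad\text{and}\qquad3\eta z_e\Gamma_e\le\frac{z_e^2}{5\theta_i\theta_j}+\tfrac{45}4\eta^2\theta_i\theta_j\Gamma_e^2 .
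$$
Use whichever matches the minimum defining $c_e$, and sum. By (12),
$$3\eta\sum_ez_e\Gamma_e\le\tfrac12S+\tfrac{45}4\Psi .$$
Substituting in (11) gives $S+2\sum_ez_eD_e\le\frac{81}2\Psi$. ∎

**Proof of Theorem 2.** We have $\operatorname{tr}(K\Theta^+)=d-1+T$ and $\operatorname{tr}(\Theta K^+)=d-1-(T-S)$. Since $0\le S\le T$,
$$
\begin{aligned}
2(d-1)L^{\rm ss}(\widehat\Theta,\Theta)&=\frac{d-1+T}{1+\eta}+(1+\eta)\big(d-1-(T-S)\big)-2(d-1)\\
&\le\eta^2(d-1)+S\le42\,\Psi .
\end{aligned}
$$
By (4), $\Psi\le\eta(d-1)$. If the maximum degree is $q$, then (3) gives $\theta_i\Gamma_{ij}\le q\,w_{\max}/w_{\min}$ on every edge. Also $|E|\le q(d-1)$. This proves the last claim. ∎

## 6. Proof of Theorem 1

**Step 1: a spectral representation of the error.** Choose $\phi_1,\dots,\phi_d$ with
$$\Theta\phi_r=\lambda_r\Delta\phi_r,\qquad \phi_r^\top\Delta\phi_s=\mathbf 1_{\{r=s\}},\qquad \phi_1=\mathbf 1/\sqrt v .$$
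By Lemma 5, $\lambda_r\ge1/\tau$ for $r\ge2$. Let $F$ have columns $\phi_r/\sqrt{\lambda_r}$ for $r\ge2$, and let $B=\Theta F$. Then
$$
F^\top\Theta F=I,\qquad F^\top\Delta F=\operatorname{diag}(1/\lambda_r),\qquad FB^\top=I-\mathbf 1\pi^\top,\qquad BB^\top=\Theta .
$$
Define
$$
M=-\tfrac12B^\top DB=I-B^\top K^+B,\qquad G=FMF^\top=-\tfrac12(I-\mathbf 1\pi^\top)D(I-\pi\mathbf 1^\top).
$$
Entrywise, the second formula reads
$$
g_i+g_j-\bar g=D_{ij}+2G_{ij}. \tag{13}
$$

The eigenvalues $y$ of $B^\top K^+B$ are the nonzero eigenvalues of $\Theta K^+$. Hence $S=\sum_y(1-y)^2/y$. For $y>1$, write
$$1-y=(1/y-1)-(1-y)^2/y,$$
and leave $1-y$ unchanged for $y\le1$. This gives a decomposition $M=M_1-M_2$ with $\|M_1\|_F^2\le S$, $M_2\succeq0$ and $\operatorname{tr}M_2\le S$. Consequently, for symmetric $Z$,
$$
\operatorname{tr}(ZM)\le
\begin{cases}\|Z\|_F\sqrt S&\text{if }Z\succeq0,\\[2pt] \|Z\|_F\sqrt S+S&\text{if }Z\succeq-I.\end{cases}\tag{14}
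$$

Let $C$ be the symmetric matrix with off-diagonal entries $c_{ij}$ and zero diagonal. Its $i$th row sum is $\eta\theta_ik_i$. The sum of all its entries is therefore $v_c=\eta v\bar k$, and
$$
\Psi\le\tfrac12\eta\gamma\,v_c . \tag{15}
$$

**Step 2: the bound in terms of $\bar k$.** Taking $i=j$ in (13) and summing with weights $\theta_i$ gives
$$\tfrac v2\,\bar g=\operatorname{tr}(\Delta G)=\operatorname{tr}(ZM),\qquad Z=\operatorname{diag}(1/\lambda_r).$$
The same computation with $\Gamma$ in place of $D$ replaces $M$ by $I$. It gives $\operatorname{tr}Z=\frac v2\pi^\top\Gamma\pi\le v\gamma/2$, and so $\|Z\|_F^2\le\tau v\gamma/2$. By (14), Lemma 9 and (15),
$$\bar g\le\eta\gamma\sqrt{41\,\tau\bar k}.$$
Together with (8), this gives
$$
\mu\le\Big(48+7\sqrt{\bar k/\tau}\Big)\tau\eta\gamma. \tag{16}
$$

**Step 3: the bound in terms of $R=k_{\max}/\bar k$.** Let $\nu_i=\pi_ik_i/\bar k$. This is a probability vector with $\nu\le R\pi$. Multiply (13) by $C_{ij}$ and sum over all ordered pairs:
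$$
\tfrac12v_c\,(2\nu^\top g-\bar g)=\sum_ec_eD_e+\operatorname{tr}(ZM),\qquad\text{where now }Z=F^\top CF. \tag{17}
$$

We first bound the sum on the right. If $u_e>0$, then $D_e\le3\eta\Gamma_e$. If $u_e=0$, then $c_e\le w_e=z_e$. Hence
$$\sum_ec_eD_e\le3\Psi+\sum_ez_eD_e .$$

For the trace, note that
$$f^\top Cf\ge-\sum_{e=ij}c_e(f_i-f_j)^2\ge-f^\top\Theta f .$$
So $Z\succeq-I$. Since $\|\Delta^{1/2}F\|_{2\to2}^2\le\tau$ and $c_e^2/(\theta_i\theta_j)\le\eta c_e\Gamma_e$, we also have
$$
\|Z\|_F\le\tau\,\|\Delta^{-1/2}C\Delta^{-1/2}\|_F\le\tau\sqrt{2\Psi}.
$$
By (14) and Lemma 9, the right-hand side of (17) is at most $(44+\sqrt{82}\,\tau)\Psi\le54\tau\Psi$. Then (15) gives
$$2\nu^\top g-\bar g\le54\,\tau\eta\gamma .$$

On the other hand, the vector $\mu\mathbf 1-g$ is nonnegative. By (8),
$$\mu-\nu^\top g\le R(\mu-\bar g)\le48R\,\tau\eta\gamma .$$
Since $\bar g\le\mu$, it follows that $2\nu^\top g-\bar g\ge\mu-96R\tau\eta\gamma$. Therefore
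$$
\mu\le(54+96R)\,\tau\eta\gamma. \tag{18}
$$

**Step 4: conclusion.** Inequalities (7), (16) and (18) give the bound $100(1+\omega)\tau\eta$. Inequalities (7) and (9) give $6h\eta$, because $h\ge1$.

Finally, $k_{\max}\le1/\eta$, and a minimum is at most a weighted geometric mean. Thus
$$
\omega\le\Big(\sqrt{\bar k/\tau}\Big)^{2/3}\big(k_{\max}/\bar k\big)^{1/3}=(k_{\max}/\tau)^{1/3}\le(\tau\eta)^{-1/3}.
$$
This gives the bound $200(\tau\eta)^{2/3}$ when $\tau\eta\le1$. When $\tau\eta>1$, that bound follows from (7). ∎

## 7. Proofs of the corollaries

**Proof of Corollary 3.** By (5),
$$\widehat\Theta-\Theta=\tfrac12\Theta(\widehat\Gamma-\Gamma)\widehat\Theta .$$
The absolute row sums of a Laplacian are twice its diagonal entries. Hence $|\widehat\Theta_{ij}-\Theta_{ij}|\le2b\gamma\,\theta_i\widehat\Theta_{jj}$. If $\xi\le1$, the case $i=j$ gives $\widehat\Theta_{jj}\le2\theta_j$. Therefore
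$$|\widehat\Theta_{ij}-\Theta_{ij}|\le4b\gamma\,\theta_i\theta_j\le\xi\sqrt{\theta_i\theta_j}.$$
This proves part 1. Part 2 follows because $\rho_{\min}\le1$.

For part 3, we have $\widehat\Theta_{ii}/\theta_i\in[1-\xi,1+\xi]$ with $\xi\le\frac14$. On $E$, it follows that $\widehat\rho_e\ge(\rho_{\min}-\xi)/(1+\xi)\ge\frac35\rho_{\min}$. Off $E$, it follows that $\widehat\rho_e\le\xi/(1-\xi)\le\frac43\xi$. ∎

**Proof of Corollary 4.** Given $Y_r>0$, the difference $Y_i-Y_j$ is normal with variance $\Gamma_{ij}$ [1, Section 2.3]. Condition on the set of indices of the observations with positive $r$th coordinate. If $m_r\ge2$, then $m_r\overline\Gamma^{(r)}_{ij}/\Gamma_{ij}\sim\chi^2_{m_r-1}$.

For $U\sim\chi^2_p$, Laurent and Massart [14, Lemma 1] give
$$\mathbb P\big(|U-p|>2\sqrt{px}+2x\big)\le2e^{-x}.$$
Take $x=4\ell$ and a union bound over $r$ and $ij$. The total failure probability is at most $d^3e^{-4\ell}\le e^{-\ell}$. Outside the failure event, if $m\ge225\ell$, then
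$$
\Big|\frac{\overline\Gamma^{(r)}_{ij}}{\Gamma_{ij}}-1\Big|\le4\sqrt{\frac\ell m}+\frac{8\ell+1}m\le5\sqrt{\frac\ell m}\le\frac13 .
$$
Average over $r$ and apply Theorem 1. The Gaussian case is the same, with $\chi^2_m$. ∎

## 8. Proof of Theorem 6

### Part 1

Put $N=\lfloor d/2\rfloor\ge16$ and $a=\sqrt{\log N/(2n)}\le1$. Define
$$
\Theta_0=I-\tfrac1d\mathbf 1\mathbf 1^\top,\qquad x_l=\mathbf e_{2l-1}-\mathbf e_{2l},\qquad \Theta_l=\Theta_0+\tfrac a2x_lx_l^\top\quad(1\le l\le N).
$$
Then $\Theta_l^+=\Theta_0-\frac{a}{2(1+a)}x_lx_l^\top$. Hence $\gamma=2$, $\Lambda\le3$ and $\tau\le\kappa_\infty\le9$. Since $P_{ij}\ge2/(3d)$ for $i\ne j$,
$$\min\{d-1,\ 1/(3\eta)\}\le k_i\le\min\{3(d-1),\ 1/\eta\}.$$
So $\omega\le3$.

On the $l$th pair, the variogram of $\Theta_l$ equals $2/(1+a)$, while those of the other $\Theta_{l'}$ equal $2$. The $N$ variograms are therefore at mutual distance at least $a$.

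In the Gaussian model, the Kullback–Leibler divergence of the sample under $\Theta_l$ from the sample under $\Theta_0$ is
$$\frac n2\Big(\log(1+a)-\frac a{1+a}\Big)\le\frac{na^2}2=\frac14\log N .$$
By Fano's inequality, every estimator, even a randomized one, has error at least $a/2$ for some $l$, with probability at least $\frac34-\frac{\log2}{\log N}\ge\frac12$. Since $\log N\ge\frac12\log d$, we have $a/2\ge\frac\gamma8\sqrt{\log d/n}$.

For the Hüsler–Reiss model, replace $\Theta_l$ by $t\Theta_l$ and let $t\to\infty$, with $d$ and $n$ fixed. This leaves $\tau$, $\omega$ and the relative separation unchanged.

Given $Y_r>0$, we have $Y=E_0\mathbf 1+W^r$, where $E_0$ is standard exponential and independent of the Gaussian vector $W^r$ [1, Sections 2.2–2.3]. Each $W^r$ tends to zero in probability. So with probability tending to one, all coordinates of all observations are positive, and $m=n$. In particular, conditioning on $Y_1>0$ changes the law of $Y$ by $o(1)$ in total variation.

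The vector $\sqrt t\,W^1$ has mean tending to zero and the covariance of $X-X_1\mathbf 1$, where $X\sim N(0,\Theta_l^+)$. The rescaled experiment thus converges in total variation to the Gaussian one, together with independent variables whose law does not depend on $l$. The lower bound persists with probability $\frac12-o(1)\ge\frac13$.

### A layered graph

Partition the vertices into layers $V_1,\dots,V_L$ of sizes $s_a\ge2$, where $L\ge2$. Choose $\beta_1,\dots,\beta_{L-1}>0$, put $\beta_0=\beta_L=0$, and assume $\beta_{a-1}+\beta_a\le s_a/4$. Assign the weights
$$
\frac{\beta_a}{s_as_{a+1}}\ \text{ to each pair in }V_a\times V_{a+1},\qquad \frac1{s_a}\Big(1-\frac{\beta_{a-1}+\beta_a}{s_a}\Big)\ \text{ to each pair inside }V_a .
$$
Then $\frac12\le\theta_i\le1$. The matrix $\Theta$ acts as the identity on vectors that sum to zero on every layer. On vectors that are constant on layers, its quadratic form is $\sum_a\beta_a(f_{a+1}-f_a)^2$. Hence $\Gamma_{ij}=2$ for distinct vertices of one layer, and
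$$
\Gamma_{ij}=2-\frac1{s_a}-\frac1{s_b}+\sum_{l=a}^{b-1}\frac1{\beta_l}\qquad(i\in V_a,\ j\in V_b,\ a<b).
$$

Let $0<\eta\le\min\{\frac13,\,1/(5\max_l\beta_l)\}$. Obtain $\overline\Gamma$ from $\Gamma$ by subtracting $\eta$ from every entry between adjacent layers. Since $\Gamma_{ij}\ge1$ for $i\neq j$, condition (2) holds.

This input is strictly conditionally negative definite. To see this, take a nonzero $x\perp\mathbf 1$. Let $p_a$ be its layer sums, let $\sigma_l=p_1+\dots+p_l$, and let $x^\circ$ be $x$ minus its layer means. Then
$$
-\tfrac12x^\top\overline\Gamma x=\|x^\circ\|_2^2+\sum_{l<L}\frac{\sigma_l^2}{\beta_l}+\eta\sum_{a<L}p_ap_{a+1}>0,
$$
because $|\sum_ap_ap_{a+1}|\le\sum_ap_a^2\le4\sum_l\sigma_l^2$.

Now define $\beta'_l$ by $1/\beta'_l=1/\beta_l-\eta$. Since $\beta'_l\le\frac54\beta_l$, the same construction gives a Laplacian with the same edges. Its variogram is $\Gamma_{ij}-|a-b|\eta$ on $V_a\times V_b$, so it satisfies (1). It is therefore the estimator, and
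$$
\|\widehat\Gamma-\Gamma\|_\infty=(L-1)\eta. \tag{19}
$$

We also need bounds on $\tau$. Taking $f$ to be the layer index gives $\tau\ge L-1$. Conversely, suppose $\|(I-P)f\|_\infty\le1$, so that $\|\Theta f\|_\infty\le1$. Then $f^\circ=(\Theta f)^\circ$ has entries of absolute value at most $2$. Summing $\Theta f$ over $V_1\cup\dots\cup V_a$ gives $\beta_a(\bar f_a-\bar f_{a+1})$, where $\bar f_a$ is the mean of $f$ on $V_a$. Thus
$$
L-1\le\tau\le4+\sum_{a<L}\frac{s_1+\dots+s_a}{\beta_a}. \tag{20}
$$

### Part 2

Take $s_a=8\cdot2^a$ and $\beta_a=2^a$. Then $\gamma\le3$, and (20) gives $L-1\le\tau\le16L$. By (19), the error is at least $\gamma\tau\eta/96$.

Choose $\eta$ also to be at most $w_{\min}$. Then $\deg(i)\le k_i\le3d$. The last layer has $\pi$-mass at least $\frac13$, and its vertices have degree at least $d/2$. Hence $\bar k\ge d/6$ and $\omega\le18$.

### Part 3

Take $s_a=8L$, $\beta_a=L$ and $\eta=1/(5L)$. Then $d=8L^2$, $\eta\le d^{-1/2}$, and $1\le\Gamma_{ij}\le3$ for $i\ne j$. By (19), the error is $(L-1)/(5L)\ge\frac1{10}$. ∎

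## 9. What remains open

I do not know whether the factor $1+\omega$ in Theorem 1 can be removed, or whether the exponent $2/3$ is optimal for arbitrary weights.

Theorem 1 gives consistency when $\tau\eta\to0$, while the counterexample in Theorem 6(3) has $\tau=O(\eta^{-2})$ by (20). The exact threshold between these two scales is open. Parts 2 and 3 of Theorem 6 use constructed inputs, as the consistency theorem of [1] permits. They are not lower bounds for the empirical variogram as input.
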